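\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Threefolds of order one via partial fractions]{Threefolds of order one
in the six-quadric via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borisov and Viaclovsky classified the irreducible threefolds of bidegree
$(1,p)$ in the smooth quadric $Q_6\subset\PP^7$. We give a short elementary
proof of their theorem. Such a threefold is the graph of a rational function,
and the classification can be read off from the partial fraction expansion of
this function.
\end{abstract}

\maketitle

\section{Introduction}

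Surfaces in the smooth four-dimensional quadric $G(2,4)$ are classically known
as congruences of lines. The classification of those of order one goes back to
Kummer \cite{Kummer}; modern proofs can be found in \cite{Ran} and \cite{PS}.
With a view to orthogonal complex structures on domains in $S^6$ (see
\cite{BSV}), Borisov and Viaclovsky \cite{BV} solved the corresponding problem
for the smooth quadric $Q_6\subset\PP^7$. They showed that an irreducible
threefold $Z\subset Q_6$ of bidegree $(1,p)$ is
\begin{itemize}
\item a horizontal $\PP^3$, with $p=0$; or
\item a smooth three-dimensional quadric, with $p=1$; or
\item a cone over the Veronese surface, with $p=3$; or
\item a Weil divisor on a four-dimensional quadric of rank four, with
$p\geq 1$.
\end{itemize}

The only earlier proof known to us is the original one, which has two parts.
When $Z$ is singular or $p\leq 3$, it uses dimension counts on incidence
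varieties, the Lefschetz hyperplane theorem, and Ran's classification of
congruences of order one. When $Z$ is smooth and $p>3$, it uses a blowup,
Zariski's Main Theorem, a computation of discrepancies, and a further
projection.

The proof given here needs none of these, and does not distinguish between
smooth and singular $Z$. Its tools are the transversality of a general
translate and the implicit function theorem. We write $Q_6$ as $u\cdot w=0$
with $u,w\in\CC^4$. In general position, $Z$ is the graph of a rational
function $w=\omega(u)$, and it meets the subspace $u=0$ in $p$ points
$(0:a_i)$. A local computation at these points gives
$$
\omega(u)=Au+\sum_{i=1}^p\frac{r_i(u)}{a_i\cdot u}\,a_i ,
$$
where $A$ is a matrix and the $r_i$ are quadratic forms. It also shows that
$r_i$ cuts out a conic on the plane $a_i\cdot u=0$, and that the other $p-1$
planes meet this plane in components of the conic. The rest is linear algebra.

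The starting point is taken from \cite{BV}. Projection from a general
horizontal $\PP^3$ appears in the proof of \cite[Theorem 4.2]{BV}, and so does
the fact that each of the $p$ points is joined to the others by at most two
lines. That proof is for smooth $Z$, and \cite[Remark 4.3]{BV} states, without
details, that it can be extended to singular $Z$. What we add is the formula
for $\omega$. It explains the two lines as the components of a conic, and it
produces all four cases, including the Veronese cone and the equation of the
Weil divisor.

Section \ref{statements} fixes the notation and gives the precise statement.
In Section \ref{prelim} we put $Z$ in general position and define $\omega$.
Section \ref{secmain} derives the expansion of $\omega$ and deduces the
theorem.

\section{Statement of the results}\label{statements}

We work over $\CC$ and keep the coordinates of \cite{BV}, in which $Q_6$ is
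the quadric
$$
x_1x_8-x_2x_7+x_3x_6-x_4x_5=0 .
$$
The connected group $G={\rm SO}(8,\CC)$ acts transitively on $Q_6$, through
its quotient ${\rm PSO}(8,\CC)$. The following facts are standard; see
\cite[Chapter 6]{GH} for the geometry of linear spaces on quadrics.

\begin{proposition}\label{standard}
The three-dimensional linear subspaces of $Q_6$ form two closed families, each
of which is an orbit of $G$. Two subspaces are in the same family if and only
if their intersection is empty or has odd dimension. The classes of the two
families form a basis of $H_6(Q_6,\ZZ)$. Each has self-intersection $0$, and
their intersection number is $1$.
\end{proposition}

We call \emph{horizontal} the family that contains
$$
D_1=\{x_4=x_6=x_7=x_8=0\},
$$
and we call the other family \emph{vertical}. A threefold has \emph{bidegree}
$(m,p)$, and \emph{order} $m$, if it is homologous to $m$ horizontal plus $p$
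vertical subspaces. It then has degree $m+p$, and its intersection numbers
with a vertical and a horizontal subspace are $m$ and $p$ respectively.

Two more varieties enter the statement. The first is the quadric of rank four
$$
Q_4=\{x_7=x_8=0,\ x_3x_6=x_4x_5\}\subset Q_6,
$$
which contains $D_1$ as a Weil divisor. The second is the cone $C\subset Q_6$
over the Veronese surface that consists of the points
\begin{equation}\label{cone}
(s: v_0^2: v_0v_1: v_0v_2: v_1^2-v_0v_2: v_1v_2: v_2^2: 0).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.7]{BV}}]\label{main}
Let $Z\subset Q_6$ be an irreducible threefold of bidegree $(1,p)$. After $Z$
is moved by a suitable element of $G$, one of the following holds.
\begin{itemize}
\item[(a)] $Z$ is a horizontal $\PP^3$, and $p=0$.
\item[(b)] $Z$ is a smooth quadric in some $\PP^4\subset\PP^7$, and $p=1$.
\item[(c)] $Z$ is the cone $C$, and $p=3$.
\item[(d)] $Z$ lies in $Q_4$, $p\geq 1$, and $Z+(p-1)D_1$ is the divisor on
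$Q_4$ of a polynomial
\begin{equation}\label{weil}
f=g_p(x_4,x_6)+\sum_{k=1,2,3,5}x_k\,g^{(k)}_{p-1}(x_4,x_6),
\end{equation}
where $g_p$ and the $g^{(k)}_{p-1}$ are binary forms of degrees $p$ and $p-1$.
\end{itemize}
\end{theorem}

\section{Preliminary results on $Q_6$ and $Z$}\label{prelim}

From now on $Z$ is as in Theorem \ref{main}. Put
$$
u=(x_1,x_2,x_3,x_5),\qquad w=(x_8,-x_7,x_6,-x_4),
$$
and write points of $\PP^7$ as $(u:w)$. Then $Q_6=\{u\cdot w=0\}$ and
$D_1=\{w=0\}$. We denote the standard basis of $\CC^4$ by $e_1,\ldots,e_4$.
The subspace $H=\{u=0\}$ is disjoint from $D_1$, so it is horizontal. For
$u\neq 0$, the subspace
$$
V_u=\{(tu:w)\mid t\in\CC,\ u\cdot w=0\}
$$
meets $H$ in a plane, so it is vertical. The sets $V_u\setminus H$ are the
fibers of the projection $Q_6\setminus H\to\PP^3$, $(u:w)\mapsto u$.

We will use two kinds of elements of $G$, both of which preserve $H$. These
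are the \emph{linear changes} $(u,w)\mapsto(Mu,(M^T)^{-1}w)$ with $M$
invertible, and the \emph{shears} $(u,w)\mapsto(u,w+Su)$ with $S$
skew-symmetric.

We also use Kleiman's theorem \cite{Kleiman}, in the following form. Let
$Y,Y'\subset Q_6$ be locally closed subvarieties and let $g\in G$ be general.
If $\dim Y+\dim Y'<6$, then $gY$ and $Y'$ are disjoint. If $Y$ and $Y'$ are
smooth, then $gY$ and $Y'$ are transverse.

\begin{lemma}\label{general}
After $Z$ is moved by a general element of $G$, it meets $H$ and $V_{e_1}$
transversely, and only at smooth points where its projective tangent space is
not a vertical $\PP^3$.
\end{lemma}

\begin{proof}
The smooth points with this property form an open subset $Z^\circ\subset Z$.
A general vertical $V$ meets $Z$ transversely at a smooth point $z$. The
tangent space at $z$ meets $V$ in the single point $z$, so it is not vertical,
by Proposition \ref{standard}. Thus $Z^\circ$ is nonempty and
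$\dim(Z\setminus Z^\circ)\leq 2$. Now apply Kleiman's theorem to $Z^\circ$ and
to $Z\setminus Z^\circ$.
\end{proof}

We fix $Z$ in this position. Then $Z\cap H$ consists of $p$ distinct points
$(0:a_1),\ldots,(0:a_p)$. Put $\ell_i(u)=a_i\cdot u$ and
$\Pi_i=\{\ell_i=0\}$. We view the $\Pi_i$ both as hyperplanes in $\CC^4$ and
as $p$ distinct planes in $\PP^3$.

\begin{lemma}\label{graph}
There is a vector $\omega=(\omega_1,\ldots,\omega_4)$ of rational functions on
$\CC^4$, homogeneous of degree one, such that for general $u$ the only $w$
with $(u:w)\in Z$ is $w=\omega(u)$. These points are dense in $Z$, and
$u\cdot\omega(u)=0$. Every pole of $\omega$ lies on one of the $\Pi_i$.
\end{lemma}

\begin{proof}
The condition that $V_u$ meet $Z$ transversely, and only at smooth points, is
Zariski open in $u$ and holds at $e_1$. Since $Z$ has order one, a general
$V_u$ therefore meets $Z$ in exactly one point. This point is not in $H$ when
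$u\notin\bigcup\Pi_i$. So the projection from $Z$ to $\PP^3$ is birational,
and its inverse $u\mapsto(u:\omega(u))$ defines $\omega$.

Suppose that $u^n\to u^0$ and $|\omega(u^n)|\to\infty$. A subsequence of the
points $(u^n:\omega(u^n))$ converges to a point of $Z\cap H$, say $(0:a_i)$.
Dividing $u^n\cdot\omega(u^n)=0$ by $|\omega(u^n)|$ and passing to the limit,
we get $u^0\cdot a_i=0$. This proves the last statement.
\end{proof}

The next check, which is the one made in \cite[Section 2]{BV}, will let us
recognize the cone $C$.

\begin{lemma}\label{coneorder}
The cone $C$ has order one and spans a $\PP^6$.
\end{lemma}

\begin{proof}
The first seven entries of \eqref{cone} are linearly independent, so $C$ spans
a $\PP^6$. The vertical space $V_{e_2}=\{x_1=x_3=x_5=x_7=0\}$ meets $C$ only
at $s=v_1=v_2=0$. In the chart $x_2=1$, the cone is smooth with coordinates
$s,v_1,v_2$. The functions $x_1=s$, $x_3=v_1$ and $x_5=v_1^2-v_2$ have
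independent differentials, so the intersection is transverse.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

\begin{theorem}\label{partial}
There are a matrix $A$ and quadratic forms $r_1,\ldots,r_p$ such that
\begin{equation}\label{expansion}
\omega(u)=Au+\sum_{i=1}^p\frac{r_i(u)}{\ell_i(u)}\,a_i .
\end{equation}
The form $r_i$ does not vanish identically on $\Pi_i$, but it vanishes on
$\Pi_i\cap\Pi_j$ for every $j\neq i$.
\end{theorem}

\begin{proof}
Fix $i$. We first construct a quadratic form $r_i$, not identically zero on
$\Pi_i$, such that
\begin{equation}\label{local}
\omega-\frac{r_i}{\ell_i}\,a_i\ \text{ is holomorphic near every }
u^0\in\Pi_i\text{ with }r_i(u^0)\neq 0 .
\end{equation}
This assertion is invariant under linear changes, so we may take $a_i=e_4$ and
$\ell_i=u_4$. Write $u=(u',u_4)$ and $w=(w',w_4)$. In the chart $w_4=1$, the
quadric is $u_4=-u'\cdot w'$. It has coordinates $(u',w')$, in which $H$ is
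$u'=0$ and $(0:a_i)$ is the origin. As $Z$ is transverse to $H$, near the
origin it is the graph of a holomorphic map
$$
w'=\varphi(u')=Bu'+O(|u'|^2).
$$
Set $r_i(u)=-u'\cdot Bu'$. The projective tangent space to $Z$ at $(0:a_i)$ is
$\{u_4=0,\ w'=Bu'\}$, and it meets $H$ in one point. If $r_i$ were zero, this
space would lie in $Q_6$ and would be vertical, contrary to Lemma
\ref{general}. So $r_i$ is not identically zero on $\Pi_i$.

Let $u^0$ be as in \eqref{local}. The map $\psi(u,t)=\varphi(tu')/t$ is
holomorphic near $(u^0,0)$, and $\psi(u,0)=Bu'$. Consider the equation
\begin{equation}\label{implicit}
u_4=-t\,u'\cdot\psi(u,t).
\end{equation}
At $(u^0,0)$ both sides vanish, and the $t$-derivative of the right side is
$r_i(u^0)\neq 0$. By the implicit function theorem, there is a holomorphic
solution $t=t(u)$ near $u^0$, and it vanishes exactly where $u_4=0$. Put
$\Psi(u)=\psi(u,t(u))$. The point of the chart with coordinates
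$(tu',\varphi(tu'))=(tu',t\Psi)$ lies on $Z$. By \eqref{implicit}, its
homogeneous coordinates are $(tu:t\Psi,1)$, that is, $(u:\Psi,1/t)$ when
$t\neq 0$. The uniqueness in Lemma \ref{graph} now gives
$$
\omega=\Big(\Psi,\ \frac1t\Big)=\Big(\Psi,\ \frac{-u'\cdot\Psi}{u_4}\Big)
\qquad\text{near }u^0 .
$$
On $u_4=0$ we have $t=0$, so $-u'\cdot\Psi=r_i$ there. This proves
\eqref{local}.

By \eqref{local} and Lemma \ref{graph}, the rational function
$\omega-\sum_i r_ia_i/\ell_i$ has no pole along any hypersurface. It is
therefore a polynomial, and it is linear by homogeneity. This is
\eqref{expansion}.

Finally, let $j\neq i$. Since $\ell_j$ does not divide $r_j$, the function
$\ell_i\omega$ has a pole along $\Pi_j$, so it is not holomorphic near any
point of $\Pi_j$. By \eqref{local}, it is holomorphic near each point of
$\Pi_i$ where $r_i\neq 0$. Hence $r_i$ vanishes on $\Pi_i\cap\Pi_j$.
\end{proof}

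\begin{remark}\label{freedom}
The identity $u\cdot\omega=0$ says that $u\cdot Au=-\sum_i r_i(u)$. A shear
adds an arbitrary skew-symmetric matrix to $A$ and leaves the other terms of
\eqref{expansion} alone. So we may replace $A$ by \emph{any} matrix that
satisfies this identity.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
If $p=0$, then Remark \ref{freedom} lets us take $A=0$. Thus $Z=D_1$, and we
are in case (a).

Suppose that $p=1$ and that the conic $r_1=0$ in $\Pi_1$ is smooth. Then
$y\,\ell_1(u)=r_1(u)$ is a quadric of rank five in the $\PP^4$ with
coordinates $(u:y)$. By \eqref{expansion}, $Z$ is its image under the linear
embedding $(u:y)\mapsto(u:Au+ya_1)$. This is case (b).

If $p=1$ and the conic is singular, then it contains a line. If $p\geq 2$ and
the $\ell_i$ span a space of dimension two, then the planes $\Pi_i$ have a
common line, and every $r_i$ vanishes on it by Theorem \ref{partial}. So two
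possibilities remain.

\smallskip
\emph{Case 1: $p\geq 1$, and all the $\ell_i$ and $r_i$ vanish on one line.}
By a linear change, this line is $u_3=u_4=0$. Then the $\ell_i$ and $r_i$ lie
in the ideal $I=(u_3,u_4)$, and the $a_i$ lie in the span of $e_3$ and $e_4$.
As $\sum r_i\in I$, Remark \ref{freedom} lets us take the first two rows of
$A$ to be zero. Then $\omega_1=\omega_2=0$, which means that $Z\subset Q_4$.

It remains to find $f$. Since $u_3\omega_3+u_4\omega_4=0$, there is a rational
function $h$ with $(-\omega_4,\omega_3)=h\cdot(u_3,u_4)$. In other words,
$(x_4,x_6)=h\cdot(u_3,u_4)$ on the graph of $\omega$. Let
$\ell(u_3,u_4)=\ell_1\cdots\ell_p$. By \eqref{expansion}, the functions
$u_3h\ell=-\ell\omega_4$ and $u_4h\ell=\ell\omega_3$ are forms of degree $p+1$
that lie in $I^p$. Hence $h\ell$ is a form of degree $p$ that lies in
$I^{p-1}$, so
$$
h\ell=\sum_{k=1}^4u_kN_k(u_3,u_4)
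$$
for some binary forms $N_k$ of degree $p-1$. The polynomial
$$
f=\ell(x_4,x_6)-\sum_{k=1}^4u_kN_k(x_4,x_6)
$$
has the shape \eqref{weil}, and on the graph of $\omega$ it equals
$h^p\ell-h^{p-1}\cdot h\ell=0$. It is not identically zero on $Q_4$, as one
sees by setting $u=0$. It vanishes to order at least $p-1$ along $D_1$,
because $x_4$ and $x_6$ vanish there. Since $Z\neq D_1$, the divisor of $f$ on
$Q_4$ is at least $Z+(p-1)D_1$. Both divisors have degree $2p$, so they are
equal. This is case (d).

\smallskip
\emph{Case 2: three of the $\ell_i$ are linearly independent.}
After renumbering and a linear change, $a_i=e_i$ and $\ell_i=u_i$ for
$i=1,2,3$. Changing $r_i$ by a multiple of $\ell_i$ only changes $A$ in
\eqref{expansion}. So by Theorem \ref{partial} we may assume that
$$
r_1=c_1u_2u_3,\qquad r_2=c_2u_3u_1,\qquad r_3=c_3u_1u_2,
\qquad c_1c_2c_3\neq 0 .
$$
By the same theorem, a fourth plane $\Pi_4$ would meet each of
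$\Pi_1,\Pi_2,\Pi_3$ in one of the three lines $\Pi_1\cap\Pi_2$,
$\Pi_1\cap\Pi_3$, $\Pi_2\cap\Pi_3$. None of these lines lies on all three
planes, so $\Pi_4$ would contain two of the lines. It would then be one of
$\Pi_1,\Pi_2,\Pi_3$, which is impossible. Hence $p=3$.

The linear change that multiplies $u_i$ by $\sqrt{c_1c_2c_3}/c_i$ for
$i=1,2,3$ makes every $c_i$ equal to $1$. By Remark \ref{freedom} we may then
take $Au=-(u_2,u_3,u_1,0)$, so that
\begin{equation}\label{normal}
\omega=\Big(\frac{u_2u_3}{u_1}-u_2,\ \frac{u_3u_1}{u_2}-u_3,\
\frac{u_1u_2}{u_3}-u_1,\ 0\Big).
\end{equation}
Thus the threefolds that fall under Case 2 lie in a single orbit of $G$.

By Lemma \ref{coneorder}, everything above applies to $C$ itself. The
threefolds in (a), (b) and (d) lie in a $\PP^5$, and $C$ does not. So $C$
falls under Case 2, and $Z$ is in the orbit of $C$. This is case (c).
\end{proof}

\begin{remark}
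The Veronese cone can be seen directly in \eqref{normal}. The substitution
$(u_1,u_2,u_3)=(v_2v_3,v_3v_1,v_1v_2)$ turns the three fractions into
$v_1^2,v_2^2,v_3^2$, while $u_4$ remains free.
\end{remark}

\begin{thebibliography}{BSV}

\bibitem[BSV]{BSV}
L.~Borisov, S.~Salamon and J.~Viaclovsky, \emph{Twistor geometry and warped
product orthogonal complex structures}, Duke Math. J. \textbf{156} (2011),
125--166; arXiv:0905.3662.

\bibitem[BV]{BV}
L.~Borisov and J.~Viaclovsky, \emph{Threefolds of order one in the
six-quadric}, Proc. Steklov Inst. Math. \textbf{264} (2009), 18--29;
arXiv:0808.0343. Statement numbers refer to the arXiv version.

\bibitem[GH]{GH}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley,
New York, 1978.

\bibitem[Kl]{Kleiman}
S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio
Math. \textbf{28} (1974), 287--297.

\bibitem[Ku]{Kummer}
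E.~E.~Kummer, \emph{\"Uber die algebraischen Strahlensysteme, insbesondere
\"uber die der ersten und zweiten Ordnung}, Abh. K\"onigl. Akad. Wiss. Berlin
(1866), 1--120.

\bibitem[PS]{PS}
M.~Pedreira-P\'erez and L.-E.~Sol\'a-Conde, \emph{Projective generation and
smoothness of congruences of order~$1$}, arXiv:math/0003048.

\bibitem[Ran]{Ran}
Z.~Ran, \emph{Surfaces of order $1$ in Grassmannians}, J. Reine Angew. Math.
\textbf{368} (1986), 119--126.

\end{thebibliography}

\end{document}
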